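\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\kk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Chaotic scattering at two energies via Riesz distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The supersymmetry method gives the two-point function of a chaotic scattering
matrix as a threefold integral, the Verbaarschot--Weidenm\"uller--Zirnbauer
formula. We determine the entire joint law of the scattering matrix at two
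energies, for any number of channels, in the orthogonal, unitary and symplectic
classes, and for Gaussian and non-Gaussian invariant ensembles. Each Fourier
coefficient of this law is an explicit integral of sigma model type, whose
number of flavours is read off from the zeros of a quotient of Gindikin gamma
functions. We deduce the exact energy autocorrelation of cross sections and
conductances, the law of the scattering matrix with absorption, and a rigorous
proof of the Verbaarschot--Weidenm\"uller--Zirnbauer formula. In the unitary
class, the joint law is a determinant of confluent hypergeometric functions.
\end{abstract}

\maketitle

\section{Introduction}

The supersymmetry method has two classical applications. One is Efetov's theory
of disordered metals \cite{Ef}. The other is the theory of compound-nucleus
reactions of Verbaarschot, Weidenm\"uller and Zirnbauer \cite{VWZ}, which is now
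also used for quantum dots and microwave cavities. In the latter, a large random
Hamiltonian is coupled to $M$ channels, and one asks how the $M\times M$
scattering matrix $S$ fluctuates with the energy. Experiments measure a cross
section $|S_{ab}|^2$, or a conductance, which is a sum of cross sections. Since
the work of Ericson \cite{Er}, the basic statistic has been the autocorrelation
of this quantity in the energy.

At one energy, the law of $S$ is known \cite{MPS,Br}. So is the law of its first
derivative, by the work of Brouwer, Frahm and Beenakker \cite{BFB}. At two
energies, the covariance of the entries of $S$ was found in Ref.~\cite{VWZ}.
Davis and Boos\'e \cite{DB} obtained moments of order three and four in which
the unconjugated entries share one energy and the conjugated ones the other. The
autocorrelation of a cross section is not of this form, and it has been studied
by approximation and simulation \cite{DHRSW}. Novaes \cite{No} gave asymptotic
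expansions for invariant two-energy moments. For one channel, the energy
dependence is described by the diffusion of Valk\'o and Vir\'ag \cite{VV}. For
the related problem of scattering with absorption, exact laws are known for one
or two channels \cite{BB,SSF}. To our knowledge, the joint law at two energies
has not been determined for any $M\ge2$.

The obstacle is that higher moments need more flavours, and the resulting
superintegrals are hard both to justify and to evaluate. The superbosonisation
identity of Littelmann--Sommers--Zirnbauer \cite{LSZ} made the first step of the
method rigorous for non-Gaussian invariant ensembles. Alldridge and Shaikh
\cite{AS} showed that this identity is a statement about Riesz distributions,
conical functions and the Gindikin gamma function. We use the same three
objects, on the compact duals of the symmetric cones, to solve the two-energy
problem for all moments at once.

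\bigskip\noindent
Let $\beta=2\theta\in\{1,2,4\}$ be the Dyson index. We measure the energy
$\omega$ in units of the mean level spacing, and take the coupling to be ideal;
other couplings differ from this one by a fixed M\"obius transformation. Then
$S(\omega)$ takes values in a compact symmetric space $\U_M$, and
$L^2(\U_M)=\bigoplus_\mu V_\mu$, where $\mu$ runs over the decreasing sequences
of $M$ integers. Our main result is that for all $F\in V_\mu$ and
$G\in L^2(\U_M)$,
\begin{equation}\label{eq:intro}
  \E\,F(S(\omega))\overline{G(S(0))}=\langle F,G\rangle\cdot\mathrm{const}
  \int e^{i\pi\omega(\theta\sum x_i-\sum y_j)}\,\Lambda_\mu(x,y)\,\B(x,y)\,dx\,dy,
\end{equation}
the constant being fixed by the case $\omega=0$. Here, there are $p$ `bosonic'
variables with $|x_i|>1$ and $q=\theta p$ `fermionic' variables with $|y_j|<1$,
and
\begin{equation}\label{eq:B}
  \B=\prod_i|x_i^2-1|^{\theta-1}\prod_j|y_j^2-1|^{1/\theta-1}\,
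  \frac{\prod_{i<i'}|x_i-x_{i'}|^{2\theta}\prod_{j<j'}|y_j-y_{j'}|^{2/\theta}}
       {\prod_{i,j}(x_i-y_j)^2}.
\end{equation}
The function $\Lambda_\mu\ge0$ is a Fourier coefficient of an explicit ratio of
determinants, and $p$ is read off from the shape of $\mu$.

For $\beta=1$ and $\mu$ a partition with $\mu_3\le1$, there are three variables,
and summing Equation \eqref{eq:intro} over these $\mu$ gives the formula of
Ref.~\cite{VWZ}. Cross sections belong to $\mu=(1,0,\dots,0,-1)$, for which the
$x_i$ lie on \emph{both} sides of the interval $[-1,1]$. For $\beta=2$, their
normalised autocorrelation turns out to be
\begin{equation}\label{eq:intro2}
  \frac{M^2|J_+(\omega)|^2-|J_-(\omega)|^2}{M^2-1},\qquad
  J_\pm(\omega)\propto\int_1^\infty\!\!dx\int_{-1}^1\!dy\,
  \frac{e^{i\pi\omega(x-y)}}{x-y}\,\frac{(1\pm y)^{M-1}}{(1+x)^{M+1}},
\end{equation}
where $J_\pm(0)=1$. Ericson's Gaussian approximation is $|J_+|^2$.

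The proof begins with a circular ensemble of size $N$, for which the scattering
matrix is a Schur complement. The Riesz kernel $|\det(1-u)|^{2\eps}$ factorises
under Schur complements, and its Fourier coefficients are quotients of Gindikin
gamma functions. As $\eps\to0$, their zeros confine the Fourier expansion to
Young diagrams with $p$ long rows and $q$ long columns. As $N\to\infty$, the rows
become the $x_i$ and the columns the $y_j$. No Berezin integral has to be
evaluated.

Several ingredients come from harmonic analysis on infinite-dimensional groups.
The factorisation is due to Hua and Neretin \cite{Ne}, and our weights are
degenerate limits of Olshanski's $zw$-measures \cite{Ol}. At integer parameters,
such families split into finite-dimensional pieces; this was found by
Kerov--Olshanski--Vershik \cite{KOV} for the symmetric group, and by Osinenko
\cite{Os} for the unitary group. The passage from hook-shaped diagrams to
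integrals was used by Ha \cite{Ha} and Lesage--Pasquier--Serban \cite{LPS} for
the Calogero--Sutherland model. What we add is the identification of these
weights with the two-energy law, their limit for all $\mu$ in the three classes,
and the explicit consequences.

Our results are confined to a single chaotic system at two energies. They do not
reach the localisation problem for extended systems. For non-ideal coupling, we
obtain the cross-section autocorrelation as an absolutely convergent series of
the integrals \eqref{eq:intro}, which we have not summed.

\bigskip\noindent
The paper is organised as follows. In Section \ref{sec:two}, we state the main
theorem and reduce it to three propositions. Two of these, the exact formula at
finite $N$ and its limit, are proved in Section \ref{sec:riesz}. Section
\ref{sec:explicit} contains the explicit evaluations. The third proposition, on
universality, is proved in Appendix \ref{app:univ}.

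\section{The two-energy identity}\label{sec:two}

\subsection{Preliminaries}

Our general references are \cite[Chapters XI--XII]{FK} and
\cite[Chapters VI--VII]{Ma}.

\emph{Circular ensembles.} Let $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ for
$\beta=1,2,4$, with quaternions written as complex $2\times2$ matrices. The set
$\U_N=\exp(i\,\mathrm{Herm}_N(\mathbb F))$ consists of the symmetric, of all, or
of the self-dual unitary matrices, respectively. It is a compact symmetric
space, with invariant probability measure $du$. For $\beta=4$ and $u,v\in\U_N$,
the eigenvalues of $v^{-1}u$ come in equal pairs. We count each pair once, also
in $\det$ and $\tr$.

\emph{Signatures.} A signature of length $N$ is a sequence of integers
$\lambda_1\ge\dots\ge\lambda_N$. We put $|\lambda|=\sum\lambda_i$. The positive
entries form a partition $\lambda^+$, and the absolute values of the negative
entries form a partition $\lambda^-$. Up to a constant, the Gindikin gamma
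function is $\Gamma_N(\mathbf s)=\prod_i\Gamma(s_i-\theta(i-1))$. We set
\[
  (z)_\lambda=\Gamma_N(z+\lambda)/\Gamma_N(z),\qquad\nu_N=1+\theta(N-1).
\]
This is a rational function of $z$. For a partition, it equals
$\prod(z+c(\square))$, where the product is over the boxes $\square=(i,j)$, and
$c(\square)=j-1-\theta(i-1)$ is the \emph{content}.

\emph{Spherical functions.} We have $L^2(\U_N)=\bigoplus_\lambda V_\lambda$, where
the $V_\lambda$ are irreducible, pairwise inequivalent, and homogeneous of degree
$|\lambda|$. Those indexed by partitions span the polynomials. Let
$d_\lambda=\dim V_\lambda$. The projection $\Pi_\lambda$ onto $V_\lambda$ has the
kernel $d_\lambda\Phi_\lambda(v^{-1}u)$, where $\Phi_\lambda$ is the Jack--Laurent
polynomial in the eigenvalues with $\Phi_\lambda(1)=1$. We use the following
standard facts.

First, $\Phi_\lambda$ is the average of a conical function:
\begin{equation}\label{eq:conical}
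  \Phi_\lambda(u)=\int_{\mathrm U(N,\mathbb F)}\Delta_\lambda(kuk^*)\,dk,\qquad
  \Delta_\lambda=\Delta_1^{\lambda_1-\lambda_2}\dotsm
  \Delta_{N-1}^{\lambda_{N-1}-\lambda_N}\Delta_N^{\lambda_N},
\end{equation}
where $\Delta_j$ is the $j$th principal minor. Secondly, for $\|u\|<1$,
\begin{equation}\label{eq:binomial}
  \det(1-u)^{-z}=\sum_{\lambda\ge0}d_\lambda\frac{(z)_\lambda}{(\nu_N)_\lambda}\,
  \Phi_\lambda(u).
\end{equation}
Thirdly, put $\ell_i=\lambda_i-\theta(i-1)$, and let $g(X)=X$, $X^2$,
$X^2(X^2-1)$ for $\beta=1,2,4$. By Weyl's formula,
\begin{equation}\label{eq:weyl}
  d_\lambda=\prod_{i<j}\frac{g(\ell_i-\ell_j)}{g(\theta(j-i))},\qquad
  \frac{g(X+1)}{g(X)}=\frac{X+\theta}X\cdot\frac{X+1}{X+1-\theta}.
\end{equation}
Finally, for $M<N$ and $v\in\U_M$, we have the branching rule
\begin{equation}\label{eq:branch}
  \Phi_\lambda(v\oplus1)=\sum_\mu\Lambda(\lambda,\mu)\,\Phi_\mu(v),
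\end{equation}
where $\Lambda(\lambda,\mu)\ge0$, and $\Lambda(\lambda,\mu)=0$ unless
$\mu^+\subseteq\lambda^+$ and $\mu^-\subseteq\lambda^-$.

\emph{Types and weights.} Write $\theta=r/s$ in lowest terms. The boxes of
content zero are $(1+ls,1+lr)$, $l\ge0$. Let $k^\pm$ be the number of such boxes
in $\lambda^\pm$, and let $[\lambda^\pm]$ be the product of the non-zero contents.
We call $\kk=(k^+,k^-)$ the \emph{type} of $\lambda$, and put
\[
  w_N(\lambda)=d_\lambda\left(\frac{[\lambda^+]\,[\lambda^-]}
  {(\nu_N)_{\lambda^+}(\nu_N)_{\lambda^-}}\right)^2>0.
\]
To a type we attach the numbers $p^\pm=sk^\pm$, $q^\pm=rk^\pm$, $p=p^++p^-$ and
$q=q^++q^-$. Thus, $q^\pm=\theta p^\pm$.

\subsection{The scattering matrix}

Let $H_N\in\mathrm{Herm}_N(\mathbb F)$ be random, with a law invariant under
conjugation by $\mathrm U(N,\mathbb F)$. Fix an energy $E$ and a density
$\varrho>0$, and let $e_1,\dots,e_N$ be the eigenvalues of $N\varrho(H_N-E)$. We
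assume the following.
\begin{enumerate}
\item[(A)] The point process $\{e_n\}$ converges in law to the sine process of
index $\beta$ and density one, that is, to the local limit of the circular
ensemble.
\item[(B)] There is $\alpha\in\mathbb R$ such that
$m_N(\zeta)=\frac i\pi\sum_n(\zeta-e_n)^{-1}-i\alpha$ satisfies
\[
  \lim_{y\to\infty}\limsup_{N\to\infty}\mathbb P\bigl(|m_N(iy)-1|>\delta\bigr)=0
  \quad\text{for all }\delta>0.
\]
\end{enumerate}
For example, if $H_N$ has a density proportional to $e^{-N\tr V(H)}$, with $V$ a
uniformly convex polynomial, and $E$ lies in the bulk, then (A) holds by
Ref.~\cite{Sh} and (B) by the local law of Ref.~\cite{BMP}.

Let $W$ be a fixed $N\times M$ matrix over $\mathbb F$ with $W^*W=1$. The
scattering matrix with ideal coupling is
\[
  S_N(\zeta)=\frac{1-Z_N(\zeta)}{1+Z_N(\zeta)},\qquad
  Z_N(\zeta)=\frac i{\pi\varrho}\,W^*\Bigl(E+\frac\zeta{N\varrho}-H_N\Bigr)^{-1}W-i\alpha .
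\]
It lies in $\U_M$ for real $\zeta$. For $\operatorname{Im}\zeta>0$, it is a
contraction, which describes scattering with absorption.

Other coupling strengths replace $Z_N$ by
$\kappa^{1/2}(Z_N+i\alpha)\kappa^{1/2}$, with $\kappa>0$ diagonal. This changes
$S_N$ by a fixed M\"obius transformation. For $\alpha=0$, the transformation is
\begin{equation}\label{eq:moebius}
  S^\gamma=\gamma+T^{1/2}S(1+\gamma S)^{-1}T^{1/2},\qquad
  \gamma=\frac{1-\kappa}{1+\kappa},\quad T=1-\gamma^2 .
\end{equation}
The entries $T_a$ of $T$ are the transmission coefficients.

\subsection{The sigma model integrals}

For a type $\kk\neq(0,0)$, let $D_\kk$ be the set of all
$(x,y)\in\mathbb R^{p+q}$ such that
\[
  x_1>\dots>x_{p^+}>1>y_1>\dots>y_q>-1>x_{p^++1}>\dots>x_p .
\]
On $D_\kk$, we consider the density $\B$ of Equation \eqref{eq:B}, the function
$\tau=\frac12(\theta\sum x_i-\sum y_j)$, and the function on the unit circle
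\[
  \Psi(e^{2i\phi})=\frac{\prod_j(\cos\phi-iy_j\sin\phi)}
  {\prod_i(\cos\phi-ix_i\sin\phi)^\theta},
\]
the branch being continued from $\Psi(1)=1$. Write $x_i=\pm(1+2a^\pm)$ with
$a^\pm>0$. Write $y_j=1-2b^+$ for $j\le q^+$, and $y_j=-1+2b^-$ otherwise. Since
$q^\pm=\theta p^\pm$, we have
\begin{equation}\label{eq:Psi}
  \Psi(z)=\prod_\pm\frac{\prod_{b^\pm}\bigl(1+b^\pm(z^{\pm1}-1)\bigr)}
  {\prod_{a^\pm}\bigl(1-a^\pm(z^{\pm1}-1)\bigr)^\theta}.
\end{equation}
For a signature $\mu$ of length $M$, we define
\[
  \Lambda_\mu(x,y)=d_\mu\int_{\U_M}\det\Psi(v)\,\overline{\Phi_\mu(v)}\,dv .
\]

\subsection{Statement of the Theorem}

\begin{theorem}[Two-energy identity]\label{th:main}
Let $\beta\in\{1,2,4\}$ and $M\ge1$, and assume \textup{(A)} and \textup{(B)}.
The finite-dimensional distributions of $S_N(\zeta)$,
$\operatorname{Im}\zeta\ge0$, converge to those of a process $S(\zeta)$ that
depends only on $\beta$ and $M$. For real $\omega$, the matrix $S(\omega)$ is
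uniformly distributed on $\U_M$. For real $\zeta,\zeta'$ and all
$F,G\in L^2(\U_M)$,
\begin{equation}\label{eq:main}
  \E\,F(S(\zeta))\overline{G(S(\zeta'))}
  =\sum_\mu C_\mu\bigl(\zeta-\overline{\zeta'}\bigr)\,\langle\Pi_\mu F,G\rangle .
\end{equation}
Here, $C_0=1$, and for $\mu\neq0$ of type $\kk$,
\begin{equation}\label{eq:C}
  C_\mu(\omega)=\frac{K_\kk}{w_M(\mu)}\int_{D_\kk}e^{2\pi i\omega\tau}\,
  \Lambda_\mu\,\B\,dx\,dy .
\end{equation}
The function $\Lambda_\mu\B$ is non-negative and integrable. The constant
$K_\kk>0$ depends only on $\beta$ and $\kk$, and is determined by $C_\mu(0)=1$.

If $F$ and $G$ are polynomials, then Equation \eqref{eq:main} holds for all
$\zeta,\zeta'$ in the closed upper half-plane.
\end{theorem}

Summing Equation \eqref{eq:main} over an orthonormal basis of $V_\mu$ shows that
\begin{equation}\label{eq:spherical}
  C_\mu(\omega)=\E\,\Phi_\mu\bigl(S(0)^{-1}S(\omega)\bigr).
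\end{equation}

To prove the theorem, write $u\in\U_N$ in blocks of sizes $M$ and $N-M$, and put
\[
  \sigma(u)=u_{11}+u_{12}(1-u_{22})^{-1}u_{21}.
\]
The upper left block of $(1-u)^{-1}$ is $(1-\sigma(u))^{-1}$. Hence the Cayley
transform of $\sigma(u)$ is the upper left block of that of $u$, and
$\sigma(u)\in\U_M$ for almost all $u$.

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{prop:univ}, the limit $S(\zeta)$ exists, and it is also the
limit of $-\sigma(e^{2\pi i\zeta/N}u)$, for $u$ uniformly distributed on $\U_N$.
By Proposition \ref{prop:finite}, this matrix is uniformly distributed for real
$\zeta$, and for $F\in V_\mu$, $G\in V_{\mu'}$, it satisfies Equation
\eqref{eq:main} with $C_\mu(\omega)$ replaced by
\[
  \frac1{w_M(\mu)}\sum_{\lambda\text{ of type }\kk}
  w_N(\lambda)\Lambda(\lambda,\mu)\,e^{2\pi i\omega|\lambda|/N}.
\]
The sign in front of $\sigma$ cancels by homogeneity. By Proposition
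\ref{prop:limit}, this sum converges to the right-hand side of Equation
\eqref{eq:C}. Since $F$ and $G$ are bounded and continuous, we may pass to the
limit. For real $\zeta,\zeta'$, both sides of Equation \eqref{eq:main} are
bounded forms on $L^2(\U_M)$, so the general case follows by density.
\end{proof}

\section{Fourier analysis of the Schur complement}\label{sec:riesz}

In this section, constants may depend on $\beta$, $M$, $\mu$ and $\kk$, but not on
$N$ or $\lambda$.

\subsection{The Riesz kernel}

For $\eps>0$, the kernel $|\det(v-u)|^{2\eps}$ on $\U_N$ is invariant. It therefore
acts on $V_\lambda$ by the scalar
\[
  r_N(\lambda,\eps)=\int_{\U_N}|\det(1-u)|^{2\eps}\,\overline{\Phi_\lambda(u)}\,du .
\]
Its value is known, see Ref.~\cite{Ol}; we include the short proof.

\begin{lemma}\label{lem:riesz}
We have
\[
  \frac{r_N(\lambda,\eps)}{r_N(0,\eps)}=\frac{(-\eps)_\lambda}{(\nu_N+\eps)_\lambda}
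  =\prod_\pm\frac{(-\eps)_{\lambda^\pm}}{(\nu_N+\eps)_{\lambda^\pm}} .
\]
In particular, $d_\lambda\,r_N(\lambda,\eps)^2\sim\eps^{2(k^++k^-)}w_N(\lambda)$ as
$\eps\to0$, if $\lambda$ has type $\kk$.
\end{lemma}

\begin{proof}
For an integer $n\ge\max|\lambda_i|$, we have
$|\det(1-u)|^{2n}=\det(-u)^{-n}\det(1-u)^{2n}$ and
$\det(u)^n\Phi_\lambda=\Phi_{\lambda+n}$. Equation \eqref{eq:binomial}, which is
then a finite sum, gives
$r_N(\lambda,n)=(-1)^{Nn}(-2n)_{\lambda+n}/(\nu_N)_{\lambda+n}$. This proves the
first equality for $\eps=n$. After clearing denominators and multiplying by
$4^{-N\eps}$, both sides are holomorphic and of polynomial growth in
$\operatorname{Re}\eps>0$. By Carlson's theorem, they agree.

For the second equality, apply the identity
$(z)_{-m}/(z')_{-m}=(1-z')_m/(1-z)_m$ for ordinary Pochhammer symbols to each row
with $\lambda_i=-m<0$. Finally, $r_N(0,\eps)\to1$.
\end{proof}

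\subsection{The exact formula at finite $N$}

\begin{proposition}\label{prop:finite}
The map $\sigma:\U_N\to\U_M$ preserves the invariant measures. Let $\mu$ have type
$\kk$, $F\in V_\mu$, $G\in V_{\mu'}$, and $|\xi|=|\xi'|=1$. Then
\begin{equation}\label{eq:finite}
  \int_{\U_N}F(\sigma(\xi u))\,\overline{G(\sigma(\xi'u))}\,du
  =\frac{\langle F,G\rangle}{w_M(\mu)}\sum_{\lambda\text{ of type }\kk}
  w_N(\lambda)\Lambda(\lambda,\mu)\,\bigl(\xi\overline{\xi'}\bigr)^{|\lambda|}.
\end{equation}
In particular, $\sum_{\lambda\text{ of type }\kk}w_N(\lambda)\Lambda(\lambda,\mu)=w_M(\mu)$.
If $\mu$ and $\mu'$ are partitions, then Equation \eqref{eq:finite} holds for
$|\xi|,|\xi'|\le1$.
\end{proposition}

\begin{proof}
Define $E_\lambda F\in V_\lambda$ by
\[
  E_\lambda F(u)=d_\lambda\int_{\U_M}\Phi_\lambda\bigl((v\oplus1)^{-1}u\bigr)F(v)\,dv .
\]
Since $d_\lambda\Phi_\lambda$ is a reproducing kernel, Equation \eqref{eq:branch}
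gives
\begin{equation}\label{eq:EE}
  \langle E_\lambda F,E_\lambda G\rangle
  =d_\lambda\iint\Phi_\lambda(v^{-1}v'\oplus1)F(v)\overline{G(v')}\,dv\,dv'
  =\frac{d_\lambda}{d_\mu}\Lambda(\lambda,\mu)\langle F,G\rangle .
\end{equation}
Schur's determinant formula reads
\[
  |\det(v\oplus1-u)|^{2\eps}=|\det(1-u_{22})|^{2\eps}\,|\det(v-\sigma(u))|^{2\eps}.
\]
Integrating it against $F(v)\,dv$ and applying $\Pi_\lambda$, we find
\[
  r_N(\lambda,\eps)\,E_\lambda F
  =r_M(\mu,\eps)\,\Pi_\lambda\bigl(|\det(1-u_{22})|^{2\eps}\,F\circ\sigma\bigr).
\]
For small $\eps>0$, we have $r_M(\mu,\eps)\neq0$. By bounded convergence,
\[
  \Pi_\lambda(F\circ\sigma)=\lim_{\eps\to0}\frac{r_N(\lambda,\eps)}{r_M(\mu,\eps)}\,
  E_\lambda F .
\]
If $\Lambda(\lambda,\mu)=0$, then $E_\lambda F=0$. Otherwise,
$\mu^\pm\subseteq\lambda^\pm$, and by Lemma \ref{lem:riesz}, the quotient has a
real limit. This limit is zero unless $\lambda$ has type $\kk$, in which case its
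square is $w_N(\lambda)d_\mu/(w_M(\mu)d_\lambda)$. Now Equation \eqref{eq:finite}
follows from Equation \eqref{eq:EE}, Parseval's identity, and the homogeneity of
$V_\lambda$.

Taking $G=1$ shows that $\int F\circ\sigma\,du=0$ for $\mu\ne0$, so $\sigma$
preserves the measures. Taking $G=F$ and $\xi=\xi'=1$ then gives the sum rule. If
$F$ is a polynomial, then $F(\sigma(\xi u))$ is bounded and holomorphic in
$|\xi|<1$. Its Taylor coefficients are therefore the Fourier coefficients of its
boundary values, which proves the last assertion.
\end{proof}

\subsection{The branching coefficients}

We need the limit of $\Lambda(\lambda,\mu)$ and a bound that is uniform in
$\lambda$. The limit is given by a theorem of Okounkov and Olshanski
\cite[Theorem 1.1]{OO}, of which we state the case that we use.

\emph{Let $\lambda$ have length $N\to\infty$ and a fixed type. Suppose that the
first $p^\pm$ row lengths of $\lambda^\pm$, divided by $\theta N$, converge to
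numbers $a^\pm$, and that the first $q^\pm$ column lengths, divided by $N$,
converge to numbers $b^\pm$. Then $\Phi_\lambda(v\oplus1)\to\det\Psi(v)$
uniformly on $\U_M$, with $\Psi$ as in Equation \eqref{eq:Psi}.}

It follows that $\Lambda(\lambda,\mu)\to\Lambda_\mu(x,y)$, and that
$\Lambda_\mu\ge0$. The bound comes from the conical functions. If $k^\pm\ge1$, let
$n^\pm(\lambda)$ be the number of boxes of $\lambda^\pm$ that lie weakly below and
weakly to the right of its last box of content zero.

\begin{lemma}\label{lem:lip}
If $\lambda$ and $\mu$ have the same type and $k^\pm\ge1$, then
\[
  \Lambda(\lambda,\mu)\le\mathrm{const}\cdot\min\bigl(1,n^\pm(\lambda)/N\bigr).
\]
\end{lemma}

\begin{proof}
Let $\lambda'$ be a signature obtained from $\lambda$ by raising $\lambda_j$ by one.
With $\Delta_0=1$,
\[
  \Delta_{\lambda'}-\Delta_\lambda
  =\frac{\Delta_\lambda}{\Delta_{j-1}}\,(\Delta_j-\Delta_{j-1}).
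\]
On $\U_N$, we have $|\Delta_i|\le1$ and $|\Delta_N|=1$. Since
$\lambda_{j-1}>\lambda_j$ if $j>1$, the first factor has modulus at most one.

For $k\in\mathrm U(N,\mathbb F)$, let $k_i$ consist of the first $M$ entries of the
$i$th row, and put $R_j=\sum_{i\le j}k_i^*k_i$. Then $0\le R_j\le1$, and
\[
  \Delta_j\bigl(k(v\oplus1)k^*\bigr)=\det\bigl(1+(v-1)R_j\bigr).
\]
The right-hand side is a polynomial in $v$ and $R_j$ that depends only on $\beta$
and $M$. Hence, $|\Delta_j-\Delta_{j-1}|\le\mathrm{const}\,|k_j|^2$ at this point.
The mean of $|k_j|^2$ is $M/N$, so Equation \eqref{eq:conical} yields
\[
  |\Phi_{\lambda'}(v\oplus1)-\Phi_\lambda(v\oplus1)|\le\mathrm{const}/N .
\]
The same bound follows for $|\Lambda(\lambda',\mu)-\Lambda(\lambda,\mu)|$.

Now remove the $n^\pm(\lambda)$ boxes one at a time. The remaining diagram does not
contain $\mu^\pm$, so its branching coefficient vanishes. Finally,
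$\Lambda(\lambda,\mu)\le1$, by Equation \eqref{eq:branch} at $v=1$.
\end{proof}

\subsection{The weights}

Fix a type $\kk\ne(0,0)$, and let $\lambda$ be of this type, with $N$ large. Call
the first $p^+$ and the last $p^-$ rows \emph{outer}, and the others \emph{inner}.
The inner rows satisfy $-q^-\le\lambda_i\le q^+$. For $-q^-<h\le q^+$, put
\[
  n_h=p^++\#\{i\text{ inner}:\lambda_i\ge h\},\qquad\eta_h=h-1-\theta n_h .
\]
The outer $\ell_i$ and the $\eta_h$ determine $\lambda$. We call $\lambda$
\emph{regular} if
\[
  \ell_1>\dots>\ell_{p^+}>0>\eta_{q^+}>\dots>\eta_{1-q^-}>-\theta N
  >\ell_{N-p^-+1}>\dots>\ell_N,
\]
and all the gaps in this chain are at least $L_0$, a large constant depending on
$\kk$. Any integers $\lambda_i$, $n_h$ satisfying these conditions come from a
signature of type $\kk$. The map $X\mapsto1+2X/(\theta N)$ sends the outer $\ell_i$
and the $\eta_h$ of a regular $\lambda$ to a point $(x(\lambda),y(\lambda))$ of
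$D_\kk$. These points lie on a grid of mesh $2/(\theta N)$ in $x$ and $2/N$ in $y$.
Let $\mathsf v_N$ be the volume of one of its cells.

\begin{lemma}\label{lem:weights}
There are numbers $K_N>0$, depending only on $\beta$, $\kk$ and $N$, with the
following properties.
\begin{enumerate}
\item For regular $\lambda$, the quotient
$w_N(\lambda)/\bigl(K_N\mathsf v_N\B(x(\lambda),y(\lambda))\bigr)$ lies between
two positive constants. It tends to one, uniformly, as the smallest gap tends to
infinity.
\item If $\lambda$ and $\lambda'$ have type $\kk$ and differ by one in one entry,
then $w_N(\lambda')/w_N(\lambda)$ lies between two positive constants.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda'$ arise by raising $\lambda_i$, and put $c=\ell_i$. By Lemma
\ref{lem:riesz}, this multiplies $r_N$ by $(c-\eps)/(c+\nu_N+\eps)$. As the type is
unchanged, $c\neq0$ and $c\neq-\nu_N$. Thus, $w_N(\lambda')/w_N(\lambda)$ is the
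value at $X=c$ of the rational function
\[
  \frac{X^2}{(X+\nu_N)^2}\prod_{j\neq i}\frac{g(X+1-\ell_j)}{g(X-\ell_j)} .
\]
Products over the inner rows telescope on each block of equal $\lambda_j$. Using
$q^\pm=\theta p^\pm$, we get
\[
  \prod_{j\text{ inner}}\frac{X-\ell_j+\theta}{X-\ell_j}
  =\frac{X+\theta N}X\prod_h\frac{X-\eta_h-1}{X-\eta_h}.
\]
Apply this at $X$ and at $X+1-\theta$, and use Equation \eqref{eq:weyl}. It follows
that $w_N(\lambda')/w_N(\lambda)$ is the value at $X=c$ of
\begin{multline}\label{eq:ratio}
  \frac X{X+1-\theta}\cdot\frac{X+\theta N}{X+\theta N+1-\theta}\,
  \sideset{}{'}\prod_{j\text{ outer}}
  \frac{(X-\ell_j+\theta)(X-\ell_j+1)}{(X-\ell_j)(X-\ell_j+1-\theta)}\\
  \times\sideset{}{'}\prod_h
  \frac{(X-\eta_h-1)(X-\eta_h-\theta)}{(X-\eta_h)(X-\eta_h+1-\theta)} ,
\end{multline}
where the primes omit the coordinate that moves. If $i$ is outer, this is $\ell_i$,
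which increases by $1$. If $i$ is inner, it is $\eta_h=c$ with $h=\lambda_i+1$,
which decreases by $\theta$. In the latter case, the factor belonging to $h$,
divided by the factor belonging to row $i$, has the value
$(-1/\theta)(-\theta)=1$ at $X=c$.

The expression \eqref{eq:ratio} is a product of boundedly many quotients of monic
linear factors. The roots are half-integers, and the two roots in each quotient
are at a bounded distance. The value at $X=c$ is finite and non-zero, so it is
obtained by omitting the factors that vanish there. This proves (2).

For regular $\lambda$, no factor vanishes, and we can write down a function with
the same ratios. Put $g_t(X)=X\Gamma(X+t)/\Gamma(X+1-t)$, so that
$g_t(X)\sim X^{2t}$. Multiply, over all pairs of coordinates, the functions
\[
  g_\theta(|\ell_j-\ell_{j'}|),\qquad g_{1/\theta}(|\eta_h-\eta_{h'}|/\theta),\qquad
  \frac1{(\ell_j-\eta_h-1)(\ell_j-\eta_h-\theta)} .
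\]
Under either kind of move, this changes by the two products in
\eqref{eq:ratio}. Each of the first two factors of \eqref{eq:ratio} has the form
$Y/(Y+1-\theta)$, where $Y$ is the signed distance of the moving coordinate from
$0$ or $-\theta N$. For the step $Y\mapsto Y+1$, this is the ratio of a quotient of
gamma functions asymptotic to $|Y|^{\theta-1}$. For the step $Y\mapsto Y-\theta$, it
is the ratio of one asymptotic to a multiple of $|Y|^{1/\theta-1}$.

The regular signatures are connected by single moves. So on these, $w_N$ is a
multiple of the product of all the functions just listed. Stirling's formula now
gives (1).
\end{proof}

\subsection{The limit}

The density $\B$ is not integrable. It has logarithmic divergences where $ls$ of
the $x_i$ and $lr$ of the $y_j$ collapse at $1$ or at $-1$. Lemma \ref{lem:lip}
removes exactly these. If $k^\pm\ge1$, consider the $s$ variables $x_i$ with
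$\pm x_i>1$ and the $r$ variables $y_j$ that are closest to $\pm1$. Let
$\delta_\pm$ be the largest of their distances from $\pm1$, truncated at $1$. If
$k^\pm=0$, put $\delta_\pm=1$.

\begin{lemma}\label{lem:int}
The function $(\delta_+\delta_-)^{1/2}\B$ is integrable on $D_\kk$.
\end{lemma}

\begin{proof}
Divide $D_\kk$ according to which variables lie in $[0,3]$, in $[-3,0)$, and
outside $[-3,3]$. The factors of $\B$ that couple the first two groups are bounded.
The factors involving the third group are bounded by a constant times
$\prod|x_i|^{-2}$, the product being over that group, because
$2(\theta-1)+2\theta(p-1)-2q=-2$. By symmetry, it remains to treat the variables
in $[0,3]$.

Order them by their distances $t_1\le t_2\le\dotsb$ from $1$. Each pair factor is at
most a constant times the corresponding power of the larger distance. This bounds
the density by a monomial $\prod t_l^{\alpha_l-1}$, which is integrable if all the
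sums $\alpha_1+\dots+\alpha_l$ are positive. If the first $l$ variables comprise $m$
of the $x_i$ and $n$ of the $y_j$, then
\[
  \alpha_1+\dots+\alpha_l
  =\theta m+\frac n\theta+\theta m(m-1)+\frac{n(n-1)}\theta-2mn
  =\frac{(\theta m-n)^2}\theta\ge0 .
\]
Let $l$ be the first index, if any, for which this vanishes. Then $m\ge s$ and
$n\ge r$, so $\delta_+\le t_l$. The factor $\delta_+^{1/2}$ adds $\frac12$ to this
sum and to all later ones.
\end{proof}

\begin{proposition}\label{prop:limit}
The numbers $K_N$ converge to some $K_\kk\in(0,\infty)$. For $\mu$ of type $\kk$ and
real $\omega$,
\[
  \lim_{N\to\infty}\sum_{\lambda\text{ of type }\kk}w_N(\lambda)\Lambda(\lambda,\mu)\,
  e^{2\pi i\omega|\lambda|/N}
  =K_\kk\int_{D_\kk}e^{2\pi i\omega\tau}\Lambda_\mu\B\,dx\,dy ,
\]
and the integral converges absolutely. If $k^-=0$, the same holds for
$\operatorname{Im}\omega\ge0$.
\end{proposition}

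\begin{proof}
Denote the integral by $I_\mu(\omega)$. In both cases, the exponentials have modulus
at most one. For regular $\lambda$, we have $|\lambda|/N=\tau+O(1/N)$, and Lemma
\ref{lem:lip} gives
$\Lambda(\lambda,\mu)\le\mathrm{const}\,(\delta_+\delta_-)^{1/2}$. On the cell of a
regular $\lambda$, the functions $\B$ and $\delta_\pm$ vary by bounded factors. By
Lemma \ref{lem:weights}(1), the theorem of Okounkov--Olshanski, Lemma
\ref{lem:int} and dominated convergence, the regular $\lambda$ contribute
$K_N(I_\mu(\omega)+o(1))$.

Any other $\lambda$ of type $\kk$ becomes a regular $\lambda'$ when its outer rows
and the $n_h$ are changed by bounded amounts. The type is defined by upper and
lower bounds on single entries. So we can go from $\lambda$ up to the entrywise
maximum of $\lambda$ and $\lambda'$, and then down to $\lambda'$, in boundedly many
single moves within the type. By Lemmas \ref{lem:weights}(2) and \ref{lem:lip}, the
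term of $\lambda$ is at most a constant times the majorant used for $\lambda'$. Each
$\lambda'$ is used boundedly often, and its cell lies within $O(1/N)$ of
$\partial D_\kk$. By Lemma \ref{lem:int}, these terms contribute $o(K_N)$.

At $\omega=0$, Proposition \ref{prop:finite} now gives
$w_M(\mu)=K_N(I_\mu(0)+o(1))$. Since $K_N$ does not depend on $M$ or $\mu$, it
suffices to find one pair $M,\mu$ of type $\kk$ with $I_\mu(0)>0$. Take $M=p$, and
let $\mu$ have $p^+$ entries equal to $q^+$ and $p^-$ entries equal to $-q^-$. In
Equation \eqref{eq:Psi}, each factor of the denominator contributes to
$\det\Psi(v)$ a series of spherical functions with non-negative coefficients and
positive constant term, by Equation \eqref{eq:binomial}. Each factor of the
numerator contributes
\[
  \det(1-b+bv^{\pm1})=\sum_j\binom Mj b^j(1-b)^{M-j}\Phi_{(1^j)}(v^{\pm1}).
\]
On a compact symmetric space, $\Phi_{\mu'}\Phi_{\mu''}$ is a convex combination of
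spherical functions in which $\Phi_{\mu'+\mu''}$ occurs. Choosing $j=p^\pm$ in each
factor, we see that $\Lambda_\mu>0$ on $D_\kk$.
\end{proof}

\section{Explicit evaluations}\label{sec:explicit}

\subsection{Cross sections and absorption}

For $M\ge2$, put $\ad=(1,0,\dots,0,-1)$. This signature has type $(1,1)$.

\begin{corollary}\label{cor:cross}
Let $M\ge2$, and let $F,G$ be real linear combinations of the cross sections
$|S_{ab}|^2$. Then
\[
  \Cov\bigl(F(S(\omega)),G(S(0))\bigr)=C_\ad(\omega)\,\Cov\bigl(F(S(0)),G(S(0))\bigr),
\]
where $C_\ad$ is the integral \eqref{eq:C}, of dimension $6,4,6$ for
$\beta=1,2,4$.
\end{corollary}

\begin{proof}
The entries of $S$ lie in $V_{(1)}$. The products of elements of $V_{(1)}$ with
their conjugates span a space with reproducing kernel proportional to
$|\Phi_{(1)}|^2$. By Pieri's rule, this is a combination of $1$ and $\Phi_\ad$. So
$F,G\in V_0\oplus V_\ad$.
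\end{proof}

For arbitrary transmission coefficients, one applies Equation \eqref{eq:main} to
the functions $|S^\gamma_{ab}|^2$. The series converges absolutely, as
$|C_\mu|\le1$.

\begin{corollary}
For $\eta>0$, the law of the scattering matrix with absorption is the unique law
on contractions such that, for all polynomials $F,G$,
\[
  \E\,F(S(i\eta))\overline{G(S(i\eta))}
  =\sum_{\mu\ge0}C_\mu(2i\eta)\langle\Pi_\mu F,G\rangle .
\]
In particular, the reflection eigenvalues have the Jack moments
$\E\,\Phi_\mu(S(i\eta)^*S(i\eta))=C_\mu(2i\eta)$.
\end{corollary}

\begin{proof}
The formula is the last assertion of Theorem \ref{th:main}, and uniqueness follows
from the Stone--Weierstrass theorem. For the Jack moments, sum over an orthonormal
basis of $V_\mu$.
\end{proof}

\subsection{The Verbaarschot--Weidenm\"uller--Zirnbauer formula}

Let $\beta=1$. For $t_1,t_2>0$ and $0<t_0<1$, put
\begin{gather*}
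  dm=\frac{t_0(1-t_0)\,|t_1-t_2|\,dt_0\,dt_1\,dt_2}
  {\sqrt{t_1(1+t_1)t_2(1+t_2)}\,(t_0+t_1)^2(t_0+t_2)^2},\qquad
  f_a=\frac{2t_0}{1-T_at_0}+\sum_{i=1,2}\frac{t_i}{1+T_at_i},\\
  f_{ab}=\frac{2t_0(1-t_0)}{(1-T_at_0)(1-T_bt_0)}
  +\sum_{i=1,2}\frac{t_i(1+t_i)}{(1+T_at_i)(1+T_bt_i)} .
\end{gather*}
The following formula was derived for the Gaussian ensemble, by Berezin
integration, in Ref.~\cite{VWZ}.

\begin{corollary}
Let $S^{\mathrm{fl}}=S^\gamma-\gamma$, with $S^\gamma$ as in Equation
\eqref{eq:moebius}. Then
\begin{multline*}
  \E\,S^{\mathrm{fl}}_{ab}(\omega)\overline{S^{\mathrm{fl}}_{a'b'}(0)}
  =\frac18\int dm\;e^{i\pi\omega(t_1+t_2+2t_0)}
  \prod_{e=1}^M\frac{1-T_et_0}{\sqrt{(1+T_et_1)(1+T_et_2)}}\\
  \times\Bigl(\delta_{ab}\delta_{a'b'}\gamma_a\gamma_{a'}T_aT_{a'}f_af_{a'}
  +(\delta_{aa'}\delta_{bb'}+\delta_{ab'}\delta_{ba'})T_aT_bf_{ab}\Bigr).
\end{multline*}
\end{corollary}

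\begin{proof}
For the type $\kk=(1,0)$, put $x_i=1+2t_i$ and $y_1=1-2t_0$. After we drop the
ordering of $t_1$ and $t_2$, the measure $K_\kk\B\,dx\,dy$ becomes $K\,dm$, for some
$K$ independent of $M$.

To find $K$, take $\mu=(1)$. Then $w_M(\mu)=2M/(M+1)$ and
$\Lambda_\mu=M\Psi(0)^{M-1}\Psi'(0)$. In the equation $C_\mu(0)=1$, replace each $t_i$
by $t_i/M$ and let $M\to\infty$. Then $\Lambda_\mu\to\tau e^{-\tau}$, and $dm$ tends to
its part that is homogeneous of degree zero. By dominated convergence and the
substitution $t_i=t_0\tan^2\phi_i$,
\[
  2=K\int_0^{\pi/2}\!\!\int_0^{\pi/2}2\,|\cos2\phi_1-\cos2\phi_2|\,d\phi_1\,d\phi_2=4K .
\]

For a complex symmetric matrix $A$ with $\|A\|<1$, let $F_A(S)=\log\det(1+AS)$.
Differentiating Equation \eqref{eq:binomial} at $z=0$ shows that $F_A$ has
components of type $(1,0)$ only, and that
$\langle\Pi_\mu F_A,F_B\rangle=w_M(\mu)\Phi_\mu(AB^*)$. By the branching rule, only
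these $\mu$ and $\mu=0$ occur in $\det\Psi=\sum_\mu\Lambda_\mu\Phi_\mu$. Hence,
\[
  \E\,F_A(S(\omega))\overline{F_B(S(0))}
  =\frac12\int e^{2\pi i\omega\tau}\bigl(\det\Psi(AB^*)-\Psi(0)^M\bigr)\,dm .
\]
Summation under the integral is justified by $\Lambda_\mu\ge0$ and
$|\Phi_\mu(AB^*)|\le(\|A\|\|B\|)^{|\mu|}$. By Cauchy's estimates, we may also
differentiate under the integral.

Let $X=\frac12(E_{ab}+E_{ba})$ and $Y=\frac12(E_{a'b'}+E_{b'a'})$, in terms of matrix
units. The derivative of $F_A$ at $A=\gamma$ in the direction $X$ is
$(T_aT_b)^{-1/2}S^{\mathrm{fl}}_{ab}$. Next,
\[
  L=\log\det\Psi(AB^*)=-\sum_{(\epsilon,t)}\epsilon\log\det(1+t-tAB^*),
\]
where $(\epsilon,t)$ runs over $(\frac12,t_1)$, $(\frac12,t_2)$, $(-1,-t_0)$. With
$R=(1+tT)^{-1}$, we find at $A=B=\gamma$ that
\begin{align*}
  \partial_XL&=\sum\epsilon\,t\tr(RX\gamma)=\tfrac12\delta_{ab}\gamma_af_a,\\
  \partial_X\bar\partial_YL&=\sum\epsilon\,t(1+t)\tr(RXRY)
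  =\tfrac14(\delta_{aa'}\delta_{bb'}+\delta_{ab'}\delta_{ba'})f_{ab}.
\end{align*}
Inserting these into
$\partial_X\bar\partial_Ye^L=e^L(\partial_XL\,\bar\partial_YL+\partial_X\bar\partial_YL)$
gives the formula.
\end{proof}

\subsection{The unitary class}

Let $\beta=2$, and let $\chi_\mu$ be the irreducible character of $\mathrm U(M)$ with
highest weight $\mu$. For integers $0\le h<M$ and $m\notin[0,M)$, put
\[
  A_m(x)=\frac{|x-1|^{m-M}}{|x+1|^{m+1}},\qquad B_h(y)=(1+y)^h(1-y)^{M-1-h} .
\]
Here, $A_m$ is supported on $x>1$ if $m\ge M$, and on $x<-1$ if $m<0$, and $B_h$ is
supported on $|y|<1$. Define
\[
  I_{m,h}(\omega)=\iint\frac{e^{i\pi\omega(x-y)}}{x-y}A_m(x)B_h(y)\,dx\,dy,\qquad
  J_{m,h}(\omega)=\frac{I_{m,h}(\omega)}{I_{m,h}(0)},
\]
and set $J_{m,h}=1$ for $0\le m<M$. Integrating by parts along the vector field
$(x^2-1)\partial_x+(y^2-1)\partial_y$ gives
\begin{equation}\label{eq:parts}
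  2(m-h)\,I_{m,h}(\omega)
  =\iint\bigl(M-i\pi\omega(x+y)\bigr)e^{i\pi\omega(x-y)}A_m(x)B_h(y)\,dx\,dy ,
\end{equation}
the integral being improper if $M=1$ and $\omega\ne0$. So $I_{m,h}(0)\neq0$, and
$J_{m,h}$ is a sum of products of confluent hypergeometric functions. Finally, let
$L_h(m)=\prod_{l\neq h}\frac{m-l}{h-l}$, with $0\le l<M$, be the Lagrange
polynomials.

\begin{theorem}\label{th:unitary}
For $\beta=2$, every signature $\mu$, and $m_i=\mu_i+M-i$, we have
\[
  \E\,\chi_\mu\bigl(S(0)^{-1}S(\omega)\bigr)
  =\det\bigl[L_{M-j}(m_i)\,J_{m_i,M-j}(\omega)\bigr]_{i,j=1}^M .
\]
\end{theorem}

\begin{proof}
At $\omega=0$, this is Weyl's dimension formula. By Equation \eqref{eq:spherical}, it
suffices to show that the determinant is proportional to $C_\mu(\omega)$, for
$\mu\neq0$. Exactly $k^+$ of the $m_i$ are at least $M$, and exactly $k^-$ are
negative. Let $\mathcal P$ be the set of these $k=k^++k^-$ numbers, and let
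$\mathcal H$ be the set of the $k$ integers in $[0,M)$ that are not among the $m_i$.

Put $X_j=(x_j+1)/(x_j-1)$ and $Y_j=(y_j+1)/(y_j-1)$. Then
\[
  \Psi(z)=\prod_{j=1}^k\frac{1-y_j}{1-x_j}\cdot\frac{z-Y_j}{z-X_j},\qquad
  \B=\det\Bigl[\frac1{x_i-y_j}\Bigr]^2 .
\]
By Weyl's character formula, $\Lambda_\mu$ is proportional to the coefficient of
$\prod z_i^{m_i}$ in $\prod_{i<j}(z_i-z_j)\prod_i\Psi(z_i)$. Consider the determinant
of size $M+k$ with rows
\[
  \bigl(1,z,\dots,z^{M-1},(z-X_1)^{-1},\dots,(z-X_k)^{-1}\bigr),\qquad
  z=z_1,\dots,z_M,Y_1,\dots,Y_k .
\]
By the Cauchy--Vandermonde formula, it equals, up to sign,
\[
  \prod_{i<j}(z_i-z_j)\prod_{i,j}\frac{z_i-Y_j}{z_i-X_j}\cdot
  \det\Bigl[\frac1{X_i-Y_j}\Bigr],
\]
and the last factor is $\pm2^{-k}\prod_j(1-x_j)(1-y_j)\det[(x_i-y_j)^{-1}]$.

Extract the coefficient of $z_i^{m_i}$ on the unit circle in row $i$. The $k$ rows
with $m_i=m\in\mathcal P$ vanish in the first $M$ columns. Their other entries are
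$\pm X_j^{-m-1}$ if $x_j$ lies in the support of $A_m$, and zero otherwise; the sign
depends only on $m$. So the determinant factorises, and the complementary minor is
$\pm\det[Y_j^h]_{h\in\mathcal H}$. Therefore,
\[
  \Lambda_\mu\B=\mathrm{const}\cdot\det[A_m(x_j)]_{m\in\mathcal P}\,
  \det\Bigl[\frac1{x_i-y_j}\Bigr]\,\det[B_h(y_j)]_{h\in\mathcal H}.
\]
Applying Andr\'eief's identity in $x$ and in $y$, we see that $C_\mu(\omega)$ is
proportional to $\det[I_{m,h}(\omega)]_{\mathcal P\times\mathcal H}$.

By Equation \eqref{eq:parts}, $(m-h)I_{m,h}(0)$ is the product of a non-zero function
of $m$ and a non-zero function of $h$. The same is true of $(m-h)L_h(m)$. So
$C_\mu(\omega)$ is proportional to
$\det[L_h(m)J_{m,h}(\omega)]_{\mathcal P\times\mathcal H}$. Up to sign, this is the
determinant in the statement, whose rows with $0\le m_i<M$ are unit vectors.
\end{proof}

For $\mu=\ad$, we have $\mathcal P=\{M,-1\}$ and $\mathcal H=\{M-1,0\}$. Moreover,
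$J_{-1,h}=\overline{J_{M,M-1-h}}$, $L_{M-1}(M)=L_0(-1)=M$, and
$L_0(M)=L_{M-1}(-1)=\pm1$. Hence,
\[
  (M^2-1)\,C_\ad(\omega)=M^2|J_{M,M-1}(\omega)|^2-|J_{M,0}(\omega)|^2 .
\]
Together with Corollary \ref{cor:cross}, this is Equation \eqref{eq:intro2}.

\begin{remark}
Expanding at $\omega=0$ gives
$C_\ad(\omega)=1-(2\pi\omega)^2/(M^2-1)+o(\omega^2)$. This agrees with the value
obtained from the law of the time-delay matrix in Ref.~\cite{BFB}.
\end{remark}

\appendix

\section{Universality of the scattering process}\label{app:univ}

The argument below is a matrix version of one used for scalar Herglotz functions
by Aizenman and Warzel \cite{AW}.

\begin{proposition}\label{prop:univ}
Assume \textup{(A)} and \textup{(B)}, and let $u$ be uniformly distributed on $\U_N$.
The processes $S_N(\zeta)$ and $-\sigma(e^{2\pi i\zeta/N}u)$,
$\operatorname{Im}\zeta\ge0$, converge in finite-dimensional distributions to the
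same limit.
\end{proposition}

\begin{proof}
Both processes have the form $(1-Z_N)/(1+Z_N)$, where
\[
  Z_N(\zeta)=\sum_n\mathcal K_N(\zeta,e_n)\,\psi_n\psi_n^*-i\alpha .
\]
For the first, $\mathcal K_N(\zeta,e)=\mathcal K(\zeta,e):=i/(\pi(\zeta-e))$. For the
second, $Z_N$ is the upper left block of $(1+\xi u)/(1-\xi u)$, where
$\xi=e^{2\pi i\zeta/N}$. Writing the eigenvalues of $u$ as $e^{-2\pi ie_n/N}$ with
$|e_n|\le N/2$, we then have $\alpha=0$ and
$\mathcal K_N(\zeta,e)=\frac iN\cot\frac{\pi(\zeta-e)}N$.

In both cases, the $N^{-1/2}\psi_n^*$ may be taken to be the rows of a uniformly
distributed $N\times M$ isometry, independent of the $e_n$. Any fixed number of the
$\psi_n$ converge to independent Gaussian vectors. The matrices $\psi_n\psi_n^*-1$
are exchangeable, have sum zero, and have bounded second moments. Hence, for all
complex numbers $a_n$,
\begin{equation}\label{eq:var}
  \E\Bigl\|\sum_na_n(\psi_n\psi_n^*-1)\Bigr\|^2\le\mathrm{const}\sum_n|a_n|^2 .
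\end{equation}
In both cases, $\mathcal K_N\to\mathcal K$ locally uniformly off the diagonal, and
$|\partial_\zeta\mathcal K_N|\le\mathrm{const}\,|\zeta-e|^{-2}$ for
$|\operatorname{Re}\zeta|\le N/4$. For $1\le y\le N$, we also have
\begin{equation}\label{eq:K}
  |\mathcal K_N(iy,e)|^2\le\frac{\mathrm{const}}{y^2+e^2}
  \le\frac{\mathrm{const}}y\operatorname{Re}\mathcal K_N(iy,e).
\end{equation}

The circular ensemble satisfies (A) by definition. It also satisfies (B), with
$m_N=\sum_n\mathcal K_N(\cdot,e_n)$. Indeed, the number of $e_n$ in an interval of
length $L$ has variance at most $\mathrm{const}\cdot\log(2+L)$, uniformly in $N$
\cite{NV}. Since $\int_{-N/2}^{N/2}\mathcal K_N(iy,e)\,de=1$, an integration by parts
bounds the $L^2$ norm of $m_N(iy)-1$ by a constant times
$\int(y^2+e^2)^{-1}\sqrt{\log(2+|e|)}\,de$. This tends to zero as $y\to\infty$.

Now fix finitely many $\zeta$, and for $R\gg y\gg1$, write
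\[
  Z_N(\zeta)=Z_N(iy)+\Bigl(\sum_{|e_n|\le R}+\sum_{|e_n|>R}\Bigr)
  \bigl(\mathcal K_N(\zeta,e_n)-\mathcal K_N(iy,e_n)\bigr)\psi_n\psi_n^* .
\]
Condition on the $e_n$. By Equations \eqref{eq:var} and \eqref{eq:K}, the second
moment of $Z_N(iy)-m_N(iy)$ is at most
$\mathrm{const}\cdot y^{-1}\operatorname{Re}m_N(iy)$. The mean norm of the sum over
$|e_n|>R$ is at most
\[
  \mathrm{const}\cdot y\sum_{|e_n|>R}e_n^{-2}
  \le\mathrm{const}\cdot\frac yR\operatorname{Re}m_N(iR).
\]
By (A), the sums over $|e_n|\le R$ converge jointly in law as $N\to\infty$, to a limit
that is the same in both cases. Here we use that the sine process almost surely
has no point at a given real number.

Let $N\to\infty$, then $R\to\infty$, and then $y\to\infty$. By (B), $Z_N(iy)$ tends to
$1$ and the sum over $|e_n|>R$ to $0$, in probability. So the joint laws of the
$Z_N(\zeta)$ in the two cases, interlaced into one sequence, are Cauchy for the
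Prokhorov metric. Finally, $Z\mapsto(1-Z)/(1+Z)$ is continuous on
$\{Z+Z^*\ge0\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} M.~Aizenman and S.~Warzel, \emph{On the ubiquity of the Cauchy
distribution in spectral problems}, Probab. Theory Related Fields \textbf{163}
(2015), 61--87.

\bibitem{AS} A.~Alldridge and Z.~Shaikh, \emph{Superbosonisation via Riesz
superdistributions}, Forum Math. Sigma \textbf{2} (2014), e9.

\bibitem{BB} C.~W.~J.~Beenakker and P.~W.~Brouwer, \emph{Distribution of the
reflection eigenvalues of a weakly absorbing chaotic cavity}, Physica E
\textbf{9} (2001), 463--466.

\bibitem{BMP} P.~Bourgade, K.~Mody, and M.~Pain, \emph{Optimal local law and
central limit theorem for $\beta$-ensembles}, Comm. Math. Phys. \textbf{390}
(2022), 1017--1079.

\bibitem{Br} P.~W.~Brouwer, \emph{Generalized circular ensemble of scattering
matrices for a chaotic cavity with nonideal leads}, Phys. Rev. B \textbf{51}
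(1995), 16878--16884.

\bibitem{BFB} P.~W.~Brouwer, K.~M.~Frahm, and C.~W.~J.~Beenakker, \emph{Quantum
mechanical time-delay matrix in chaotic scattering}, Phys. Rev. Lett.
\textbf{78} (1997), 4737--4740.

\bibitem{DB} E.~D.~Davis and D.~Boos\'e, \emph{On the variance of the fluctuating
cross section}, Phys. Lett. B \textbf{211} (1988), 379--383.

\bibitem{DHRSW} B.~Dietz, H.~L.~Harney, A.~Richter, F.~Sch\"afer, and
H.~A.~Weidenm\"uller, \emph{Cross-section fluctuations in chaotic scattering},
Phys. Lett. B \textbf{685} (2010), 263--269.

\bibitem{Ef} K.~Efetov, \emph{Supersymmetry in Disorder and Chaos}, Cambridge
University Press, 1997.

\bibitem{Er} T.~Ericson, \emph{Fluctuations of nuclear cross sections in the
``continuum'' region}, Phys. Rev. Lett. \textbf{5} (1960), 430--431.

\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on Symmetric Cones},
Oxford University Press, 1994.

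\bibitem{Ha} Z.~N.~C.~Ha, \emph{Exact dynamical correlation functions of
Calogero--Sutherland model and one-dimensional fractional statistics}, Phys.
Rev. Lett. \textbf{73} (1994), 1574--1577.

\bibitem{KOV} S.~Kerov, G.~Olshanski, and A.~Vershik, \emph{Harmonic analysis on
the infinite symmetric group}, Invent. Math. \textbf{158} (2004), 551--642.

\bibitem{LPS} F.~Lesage, V.~Pasquier, and D.~Serban, \emph{Dynamical correlation
functions in the Calogero--Sutherland model}, Nuclear Phys. B \textbf{435}
(1995), 585--603.

\bibitem{LSZ} P.~Littelmann, H.-J.~Sommers, and M.~R.~Zirnbauer,
\emph{Superbosonization of invariant random matrix ensembles}, Comm. Math.
Phys. \textbf{283} (2008), 343--395.

\bibitem{Ma} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{MPS} P.~A.~Mello, P.~Pereyra, and T.~H.~Seligman, \emph{Information
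theory and statistical nuclear reactions I}, Ann. Physics \textbf{161} (1985),
254--275.

\bibitem{NV} J.~Najnudel and B.~Vir\'ag, \emph{Uniform point variance bounds in
classical beta ensembles}, Random Matrices Theory Appl. \textbf{10} (2021),
2150033.

\bibitem{Ne} Yu.~A.~Neretin, \emph{Hua-type integrals over unitary groups and over
projective limits of unitary groups}, Duke Math. J. \textbf{114} (2002),
239--266.

\bibitem{No} M.~Novaes, \emph{Semiclassical approach to $S$-matrix energy
correlations and time delay in chaotic systems}, Phys. Rev. E \textbf{105}
(2022), 044213.

\bibitem{OO} A.~Okounkov and G.~Olshanski, \emph{Asymptotics of Jack polynomials
as the number of variables goes to infinity}, Internat. Math. Res. Notices
(1998), 641--682.

\bibitem{Ol} G.~Olshanski, \emph{Probability measures on dual objects to compact
symmetric spaces and hypergeometric identities}, Funct. Anal. Appl. \textbf{37}
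(2003), 281--301.

\bibitem{Os} A.~A.~Osinenko, \emph{Harmonic analysis on the infinite-dimensional
unitary group}, J. Math. Sci. \textbf{181} (2012), 886--913.

\bibitem{SSF} D.~V.~Savin, H.-J.~Sommers, and Y.~V.~Fyodorov, \emph{Universal
statistics of the local Green's function in wave chaotic systems with
absorption}, JETP Lett. \textbf{82} (2005), 544--548.

\bibitem{Sh} M.~Shcherbina, \emph{Change of variables as a method to study general
$\beta$-models: bulk universality}, J. Math. Phys. \textbf{55} (2014), 043504.

\bibitem{VV} B.~Valk\'o and B.~Vir\'ag, \emph{Continuum limits of random matrices
and the Brownian carousel}, Invent. Math. \textbf{177} (2009), 463--508.

\bibitem{VWZ} J.~J.~M.~Verbaarschot, H.~A.~Weidenm\"uller, and M.~R.~Zirnbauer,
\emph{Grassmann integration in stochastic quantum physics: the case of
compound-nucleus scattering}, Phys. Rep. \textbf{129} (1985), 367--438.

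\end{thebibliography}

\end{document}
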